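\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title{On metastable distributions of systems with a rough symmetry. Joint limit and log-periodic oscillations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study small random perturbations of a planar nearly-Hamiltonian system whose wells are divided by a connected set of separatrices. Freidlin calculated the transition probabilities between the wells in an iterated limit: first the distance $\delta$ to the Hamiltonian system tends to zero, and then the noise intensity $\kappa$. We prove his formula with the error $O(\sqrt\delta+\kappa^{1/4})$, with no relation between the parameters and for any number of wells. We also find the asymptotics for each fixed $\delta$. For a generic diffusion matrix, the transition probabilities are asymptotically non-constant periodic functions of $\ln\kappa$, so that a metastable distribution need not exist. The same failure occurs on an open set of planar vector fields.
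\end{abstract}

\section{Metastable sets and metastable distributions}

Let $b(x)$ be a vector field in $\RR^2$ with stable equilibria $O_1,\dots,O_l$, and let $X_t$ be the perturbed motion
\begin{equation}\label{sde}
\dot X_t=b(X_t)+\sqrt\kappa\,\sigma(X_t)\dot W_t,\qquad a=\sigma\sigma^*,\quad 0<\kappa\ll1 .
\end{equation}
Its generator is $\LL u=(b,\nabla u)+\frac\kappa2\operatorname{tr}(a\nabla^2u)$. The action of a curve $\varphi$ is $\frac12\int(a^{-1}(\dot\varphi-b),\dot\varphi-b)\,dt$. Write $V(x,x')$ for the infimum of the action over curves leading from $x$ to $x'$, and $V_{ij}=V(O_i,O_j)$.

At a time $T_\lambda(\kappa)$ with $\kappa\ln T_\lambda(\kappa)\to\lambda$, the process is usually near one equilibrium, which is determined by the numbers $V_{ij}$ \cite{FW}. Freidlin \cite{F} studied systems with a rough symmetry, where $\min_{j\ne i}V_{ij}$ is attained at several $j$. The numbers $V_{ij}$ then determine a metastable set (\cite{F}, Theorem 4.1), but not the distribution on this set. For a nearly-Hamiltonian system with three wells, he calculated the distribution in an iterated limit (\cite{F}, Theorem 2.1). The system is first sent to the Hamiltonian one, which produces a diffusion on a graph (compare \cite{BF}), and only then $\kappa\downarrow0$. This order of limits gives no information about a fixed field $b$.

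Later, metastable distributions were shown to exist for Markov chains and semi-Markov processes under regularity assumptions, which require ratios of transition rates to have limits \cite{BL,LX,FK,KM}. They exist also for diffusions with a non-degenerate Gibbs invariant measure \cite{LLS}. On the other hand, Day \cite{D} found that the point of exit through a smooth repelling cycle has no limit law: its distribution rotates proportionally to $\ln\kappa$. Maier and Stein \cite{MS} predicted related oscillations of the escape rate. Berglund and Gentz \cite{BG} proved, under a transversality assumption, that the rotating profile is a periodized Gumbel law; see also \cite{B}. These results do not cover the system of \cite{F}, where the boundaries of the basins contain saddles.

In Section 2 we state two results on this system. The first removes the order of limits. The second describes the limit $\kappa\downarrow0$ for a fixed field. They are proved in Sections 3--6. In Section 7 we conclude that the metastable set cannot, in general, be supplemented by a limiting distribution, and we give a structurally stable example of this.

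\section{Nearly-Hamiltonian system. Main results}

Consider \eqref{sde} with
\begin{equation}\label{field}
b=\delta^{-1}\overline\nabla H+\beta,\qquad 0<\delta\le\delta_0 ,
\end{equation}
where $\overline\nabla H$ is the skew gradient and $\delta_0$ is any fixed number. Put $\Pi=\{H=0\}$ and $A=(a\nabla H,\nabla H)$. We assume the following.
\begin{enumerate}[({A}1)]
\item $H,\beta,\sigma$ are infinitely differentiable. The functions $\beta,\sigma$, their first derivatives and $\nabla^2H$ are bounded, and $a$ is uniformly positive definite. Moreover, $|H|\to\infty$ at infinity, and $(\beta,\nabla|H|)\le-c<0$ outside a disc.
\item The critical points of $H$ are non-degenerate. The set $\Pi$ is connected and consists of saddles and separatrices (\emph{edges}). Each bounded component $G_i$ of $\RR^2\setminus\Pi$, $i\in L=\{1,\dots,l\}$ (a \emph{well}), contains exactly one critical point $O_i$. The unbounded component $G_0$ contains none.
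\item $\beta=0$ on $\Pi$, $(\beta,\nabla|H|)>0$ in $G_i\setminus\{O_i\}$ for $i\in L$, and $(\beta,\nabla|H|)<0$ in $G_0$. The numbers $\gamma_i$, $i\in L$, defined below are positive.
\end{enumerate}
With $s$ denoting arc length, put
\[
a_i=\oint_{\partial G_i}\frac{A\,ds}{|\nabla H|},\qquad
\gamma_i=\oint_{\partial G_i}\frac{\dv\beta\,ds}{|\nabla H|}.
\]
Up to signs, these are the constants of \cite{F}, where $l=3$. By (A1), the process is positively recurrent for small $\kappa$. Each saddle has two incoming and two outgoing edges, so any edge can be reached from any other along the flow. Hence $V_{ij}=\alpha_i:=V(O_i,\Pi)$ for all $j\neq i$.

Let $B_i\subset G_i$ be a small closed disc centered at $O_i$. For non-empty $J\subseteq L$, let $\tau_J$ be the hitting time of $\bigcup_{j\in J}B_j$.

\begin{thm}\label{joint}
There are $C,\kappa_0>0$ such that, for all $\delta\le\delta_0$, $\kappa\le\kappa_0$, $j\in J\subseteq L$ and $x\notin\bigcup_{k\in J}G_k$,
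\[
\left|P_x\{X_{\tau_J}\in B_j\}-\frac{\sqrt{a_j\gamma_j}}{\sum_{k\in J}\sqrt{a_k\gamma_k}}\right|\le C\big(\sqrt\delta+\kappa^{1/4}\big).
\]
\end{thm}

Both probability formulas of \cite{F}, Theorem 2.1, follow by taking $l=3$ and letting first $\delta\downarrow0$ and then $\kappa\downarrow0$. Now they hold however $(\delta,\kappa)$ approaches $(0,0)$.

To describe the case of a fixed $\delta$, we need the \emph{linear process} $(\xi_s,w_s)$. The point $\xi_s$ moves along $\Pi$ with unit speed in the direction of the flow, and
\begin{equation}\label{lin}
dw_s=\delta\,\frac{\dv\beta}{|\nabla H|}(\xi_s)\,w_s\,ds+\Big(\frac{\delta A}{|\nabla H|}(\xi_s)\Big)^{1/2}dW_s .
\end{equation}
We say that the process is in $G_i$ if $G_i$ borders the current edge and $H$ has the sign of $w_s$ in $G_i$. At a saddle, $\xi_s$ turns so as to follow the boundary of the domain that the process is in. Boundary layer processes of this kind are known for incompressible flows \cite{K,S}. We will see that the linear process eventually stays in one well. Let $h_j(x,w)$ be the probability that this well is $G_j$, for the initial state $(x,w)$.

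On the closed circuit $\partial G_i$, $i\in L$, let $v>0$ be the periodic solution of the first equation below, and define $\theta$ by the second:
\begin{equation}\label{vtheta}
\frac{dv}{ds}=\delta\,\frac{2v\dv\beta-A}{|\nabla H|},\qquad \frac{d\theta}{ds}=\frac{\delta A}{2v|\nabla H|}.
\end{equation}
For a smooth cycle, this is the parametrization used in \cite{BG}. Since $d\theta=\delta\dv\beta\,ds/|\nabla H|-\frac12d\ln v$, the function $\theta$ increases by $\delta\gamma_i$ in one revolution. Let $x_i(\theta)$ be the point of $\partial G_i$ with coordinate $\theta$. For $j\ne i$, put
\begin{equation}\label{F}
N_{ij}(t)=\int_{\RR}h_j(x_i(t+u),0)\exp\{-2u-\tfrac12e^{-2u}\}\,du,\qquad
F_{ij}=\frac{N_{ij}}{\sum_{k\in L\setminus\{i\}}N_{ik}} .
\end{equation}

An \emph{optimal path} in $G_i$ is a curve $\varphi_t\in G_i\setminus\{O_i\}$, defined on an open interval of time, which tends to $O_i$ at the left end, tends to $\Pi$ at the right end, and has action $\alpha_i$. Time shifts are disregarded. Fix a disc containing $\Pi$, and give the $C^\infty$ topology to the set of matrices $a$ with prescribed values outside this disc. A property is \emph{generic} if it holds on a dense $G_\delta$ subset. Finally, put
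\[
p^\kappa_{ij}(x)=P_x\{X_{\tau_{L\setminus\{i\}}}\in B_j\}.
\]

\begin{thm}\label{fixed}
Let $\delta>0$ be fixed, $l\ge3$ and $i\in L$.
\begin{enumerate}[(1)]
\item Each $F_{ij}$ is positive, real-analytic, $\delta\gamma_i$-periodic and \emph{not constant}. For small $\delta$,
\[
\max F_{ij}-\min F_{ij}\le C\delta^{-1/2}\exp\{-\pi^2/(2\delta\gamma_i)\}.
\]
\item There is a non-empty set $\Omega_i\subseteq\RR/\delta\gamma_i\ZZ$ such that the distance from $(p^\kappa_{ij}(x))_{j\ne i}$ to the convex hull of the vectors $(F_{ij}(\omega+\frac12\ln\frac1\kappa))_{j\ne i}$, $\omega\in\Omega_i$, tends to zero as $\kappa\downarrow0$, uniformly on compact subsets of $G_i$. If the optimal path in $G_i$ is unique, then $\Omega_i$ is a single point $\omega_i$, and
\begin{equation}\label{main}
p^\kappa_{ij}(x)=F_{ij}\big(\omega_i+\tfrac12\ln\tfrac1\kappa\big)+o(1).
\end{equation}
\item For generic $a$, the optimal path in $G_i$ is unique.
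\item For $x\in G_0$ and $j\in L$,
\[
\lim_{\kappa\downarrow0}P_x\{X_{\tau_L}\in B_j\}=q_j:=\frac1{a_0}\oint_{\partial G_0}h_j(\cdot,0)\frac{A\,ds}{|\nabla H|}>0 .
\]
\end{enumerate}
\end{thm}

Thus, for every $\delta>0$ and generic $a$, the transition probabilities between the wells have no limit as $\kappa\downarrow0$. The oscillation is smaller than any power of $\delta$, so no expansion in powers of $\delta$ can detect it.

\section{Motion near the separatrices}

In this section and the next, constants do not depend on $\delta\le\delta_0$. Put $\eps=\delta\kappa$. Near each saddle we use Morse coordinates $(x_1,x_2)$, in which $H=\pm x_1x_2$ and the $x_1$-axis is unstable.

Since $\beta$ vanishes on $\Pi$, we have $\beta=H\tilde\beta$ with a smooth $\tilde\beta$. Put $g=(\tilde\beta,\nabla H)$. Near $\Pi$,
\[
(b,\nabla H)=gH,\qquad \dv\beta=g+O(H),\qquad |g|\le C|\nabla H|,\qquad |H|\le C|\nabla H|^2 .
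\]
By (A3), $g\ge0$ in the wells and $g\le0$ in $G_0$. Each edge of $\partial G_0$ borders a well, so $g=0$ on $\partial G_0$.

The \emph{collar} of a well is a thin neighborhood of its boundary inside the well. Smoothness in the collar means smoothness up to the boundary, each corner being treated separately.

\begin{lem}\label{coord}
The functions $v$ and $\theta$ (the latter modulo $\delta\gamma_i$) extend smoothly to the collar of $G_i$, and there is a smooth function $\chi$ there, with the following properties. The functions $v-a_i/(2\gamma_i)$ and $\chi$ are $O(\delta)$ together with their derivatives, and $v\ge c$. The functions $y=|H|/\sqrt v$ and $m=A/(2v)$ satisfy
\begin{equation}\label{rel}
\begin{gathered}
(b,\nabla y)=my+O(y^2),\qquad (a\nabla y,\nabla y)=2m+O(y),\qquad (b,\nabla\theta)=m+O(y),\\
(b,\nabla\chi)\ge c\sqrt m-Cm,\qquad y\le Cm .
\end{gathered}
\end{equation}
\end{lem}

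\begin{proof}
The coefficients in \eqref{vtheta} are smooth on each closed edge, because $g$ and $A$ vanish at the saddles. The periodic solution is
\[
v(s)=\delta\int_s^\infty\frac{A}{|\nabla H|}(s')\exp\Big\{-2\delta\int_s^{s'}\frac{g}{|\nabla H|}\Big\}ds'
=\frac{\delta a_i\,e^{O(\delta)}}{1-e^{-2\delta\gamma_i}} .
\]
So $v=a_i/(2\gamma_i)+O(\delta)$, $v\geq c$, and the derivatives of $v$ are $O(\delta)$ by \eqref{vtheta}. At a corner, extend $v$ as $v(x_1,0)+v(0,x_2)-v(0,0)$, and patch the local extensions by a partition of unity. Do the same for $\theta$.

The smooth functions $(b,\nabla v)-2gv+A$ and $(b,\nabla\theta)-m$ vanish on $\partial G_i$, so they are $O(H)$. This gives the first and third relations. The second follows from $\nabla y=\nabla|H|/\sqrt v+O(H)$.

Let $\chi=\delta(|x_1|-|x_2|)$ near each corner, and cut it off. Then $(b,\nabla\chi)\ge c|\nabla H|$ near the corners. Elsewhere $m\ge c$ and $(b,\nabla\chi)$ is bounded.
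\end{proof}

Put $z=y/\sqrt\kappa$ and $Q(z)=\sqrt{2/\pi}\int_z^\infty e^{-u^2/2}du$.

\begin{lem}\label{collar}
There is $r_0>0$ such that, for $x$ in the collar of $G_i$ with $\sqrt\eps\le y(x)\le r_0$, the probability of reaching $\{y=\sqrt\eps\}$ before $B_i$ is $Q(z(x))/Q(\sqrt\delta)+O(\kappa^{1/4})$.
\end{lem}

\begin{proof}
By \eqref{rel}, for any smooth function $f$ of $z$,
\begin{equation}\label{Lf}
\LL f=m(f''+zf')+O(\sqrt\kappa)\big((1+z^2)|f'|+z|f''|\big).
\end{equation}
In particular, $\LL Q=O(\sqrt\kappa)$.

We estimate the exit time from the region $\sqrt\eps<y<r_0$. Define $f_0$ by $f_0(\infty)=0$ and
\[
f_0'(z)=-e^{-z^2/2}\int_0^zu^{-1/2}e^{u^2/2}du .
\]
Then $f_0''+zf_0'=-z^{-1/2}$ and $|f_0'|\le C\min(z^{1/2},z^{-3/2})$. So $f_0$ is bounded, and \eqref{Lf} gives $\LL f_0=z^{-1/2}(-m+O(y))$. Also,
\[
\LL(\chi z^{-1/2})=z^{-1/2}\big[(b,\nabla\chi)+O(\delta m+\delta mz^{-2}+\delta y+\eps/y)\big]\ge z^{-1/2}(c\sqrt y-Cm),
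\]
since $\delta z^{-2}\le1$ and $\eps/y\le y\le Cm$ in the region. Choose $K$ large and then $r_0$ small. The function $f=Kf_0-\chi z^{-1/2}$ is bounded in the region, and
\[
\LL f\le-\tfrac c2z^{-1/2}\sqrt y=-\tfrac c2\kappa^{1/4}.
\]
Hence the mean exit time is $O(\kappa^{-1/4})$. By It\^o's formula for $Q$, the probability of exit through $\{y=\sqrt\eps\}$ has the stated form.

It remains to note that, from $\{y=r_0\}$, the process reaches $\{y=\sqrt\eps\}$ before $B_i$ with exponentially small probability. Indeed, fix $h>0$ smaller than $\min_{y=r_0}|H|$. By (A3), $\LL e^{-c|H|/\kappa}\le0$ on $\{x\in G_i\setminus B_i:|H|\ge h\}$ if $c$ and $\kappa$ are small.
\end{proof}

Put $\zeta=H/\sqrt\eps$. Around each saddle consider the box $D_d=\{|x_1|<d,\ |x_2|<2d\}$.

\begin{lem}\label{saddle}
For each $R$ there is $C$ with the following property. Let $d$ be small, $0<\eta\le1$, and let $\eps$ be small enough depending on $d$. Start the process in $D_d$ with $|x_2|\le d$ and $|\zeta|\le R$. Then, with probability at least $1-Cd/\eta$, it leaves $D_d$ through $|x_1|=d$, and $\zeta$ changes by less than $\eta$ up to that time.
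\end{lem}

\begin{proof}
Change time so that the generator is $\delta\LL$. In Morse coordinates the drift is $(\lambda_1(x)x_1,-\lambda_2(x)x_2)+O(\eps)$, where $c\le\lambda_k\le C$. For $f_k=(x_k^2+\eps)^{1/2}$ we get
\[
\delta\LL f_1\ge c\big(x_1^2/f_1+\eps^2/f_1^3\big)-C\eps\ge c'f_1,\qquad \delta\LL f_2\le-cf_2+C\sqrt\eps .
\]
So $\delta\LL(Kf_1-f_2)\ge c(|x|+\sqrt\eps)$ for large $K$. For the exit time $\tau$ from the box, this gives
\[
E\int_0^\tau(|X_t|+\sqrt\eps)\,dt\le Cd .
\]
Now
\[
d\zeta=\delta g\zeta\,dt+O(\sqrt\eps)\,dt+(\sigma^*\nabla H,dW),\qquad |g|+|\nabla H|\le C|x|.
\]
Until $\zeta$ has changed by $\eta$, the drift terms have total size $O(d)$ in $L^1$, and the martingale has variance $O(d^2)$. This proves the statement on $\zeta$. Finally, $\delta\LL(|x_2|-d)_+^3\le C\eps$ and $E\tau\le Cd/\sqrt\eps$. So the probability of exit through $|x_2|=2d$ is $O(\sqrt\eps/d^2)$.
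\end{proof}

\begin{lem}\label{harnack}
For each $R\geq1$ there are $R'>R$, $c>0$ and $x^*\in\Pi$ such that, for small $\eps$, every non-negative solution of $\LL u=0$ in $\{|\zeta|<R'\}$ satisfies $u\ge c\,u(x^*)$ on $\{|\zeta|\le R\}$.
\end{lem}

\begin{proof}
Let $\varphi_t$ be a Hamiltonian trajectory on an edge. The function $\tilde u(t,\xi)=u(\varphi_t+\sqrt\eps\,\xi)$ satisfies
\[
\partial_t\tilde u+\tfrac12\operatorname{tr}(a\nabla_\xi^2\tilde u)+\delta\eps^{-1/2}\big(b(\varphi_t+\sqrt\eps\,\xi)-b(\varphi_t),\nabla_\xi\tilde u\big)=0 .
\]
For bounded $\xi$, this equation is uniformly parabolic with bounded coefficients. The Harnack inequality \cite{KS} gives
\begin{equation}\label{edge}
\tilde u(0,\xi)\ge c\,\tilde u(t,\xi')\qquad\text{for } |\xi|,|\xi'|\le K,\quad 1/K\le t\le K,
\end{equation}
with $c=c(K)$, provided that $R'$ is large enough in terms of $K$.

Fix $d$ so that the probability in Lemma \ref{saddle}, with $\eta=1/2$, is at least $1/2$. Let $|\zeta(x)|\le R$. If $x$ is in a box and $|x_2|\le d$, optional stopping gives $u(x)\ge\frac12u(x')$ for some $x'$ on an outgoing side, within $O(\sqrt\eps)$ of an edge. Otherwise $x$ is itself within $O(\sqrt\eps)$ of an edge.

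By \eqref{edge}, we can pass from there to the point of the next box near this edge with $|x_2|=d/2$ and with any prescribed $\zeta\in\{-1,0,1\}$. From $\zeta=\pm1$, the process stays in its quadrant with probability at least $1/2$. So the choice of the sign selects the outgoing edge.

Each of these steps loses a constant factor. In a bounded number of steps we reach a fixed point $x^*\in\Pi$ with $|x_2|=d/2$.
\end{proof}

\section{Joint limit}

\begin{proof}[Proof of Theorem \ref{joint}]
Put $u(x)=P_x\{X_{\tau_J}\in B_j\}$ and $\Delta=\sqrt\delta+\kappa^{1/4}$. For $i\in J$, let $c_i=1$ if $i=j$ and $c_i=0$ otherwise. Take $R\ge\max(1,\sup\sqrt v)$, and take $R'$ and $x^*$ from Lemma \ref{harnack}. Let $M_+,M_-$ be the supremum and infimum of $u$ on $\{|\zeta|\le R\}$, and let $M'_+,M'_-$ be those on $\{|\zeta|<R'\}$.

From $G_i$ with $i\notin J$, including $i=0$, the process hits $\Pi$ before $\tau_J$. So $M_-\le u\le M_+$ in these domains. In the collar of $G_i$ with $i\in J$, where $|\zeta|>R$, Lemma \ref{collar} gives
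\begin{equation}\label{prof}
u=c_i(1-Q(z))+\bar u\,Q(z)+O(\Delta),\qquad \bar u=\bar u(x)\in[M_-,M_+].
\end{equation}
If $|\zeta|<R'$, then $z=O(\sqrt\delta)$. Therefore $M'_+-M_+$ and $M_--M'_-$ are $O(\Delta)$. Put $u^*=u(x^*)$. Applying Lemma \ref{harnack} to $M'_+-u$ and to $u-M'_-$, we get
\[
M'_+-M_+\ge c(M'_+-u^*),\qquad M_--M'_-\ge c(u^*-M'_-).
\]
Adding these inequalities gives $M'_+-M'_-=O(\Delta)$. In particular, $u=u^*+O(\Delta)$ outside $\bigcup_{i\in J}G_i$. It remains to find $u^*$.

Put $w=H/\sqrt\kappa$. By \eqref{prof} and Lemma \ref{coord}, for bounded $w$ we have $u=U_i(|w|)+O(\Delta)$ in $G_i$, where
\[
U_i(t)=u^*+(c_i-u^*)\big(1-Q(t\sqrt{2\gamma_i/a_i})\big)\quad(i\in J),\qquad U_i=u^*\quad(i\notin J).
\]
Let $\psi$ be a smooth even function with compact support and $\psi(0)=1$. The Hamiltonian field is divergence-free and preserves $H$, so the large term of $b$ drops out of the adjoint operator:
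\[
\LL^*[\psi(w)]=\tfrac12A\psi''-g\,(w\psi)'+O(\sqrt\kappa).
\]
The support of $\psi(w)$ has area $O(\sqrt\kappa\,|\ln\kappa|)$, and the level curves of $H$ in it have bounded length. By the divergence theorem for $a\nabla H$ and $\tilde\beta$, the integrals of $A/|\nabla H|$ and $g/|\nabla H|$ over these curves in $G_i$ differ from $a_i$ and $\gamma_i$ by $O(\sqrt\kappa\,|\ln\kappa|)$. Divide the identity $\int u\,\LL^*[\psi(w)]\,dx=0$ by $\sqrt\kappa$ and use the coarea formula:
\[
\sum_{i=0}^l\int_0^\infty U_i(t)\Big(\frac{a_i}2\psi''(t)-\gamma_i\,(t\psi(t))'\Big)dt=O(\Delta).
\]
Since $\frac{a_i}2U_i''+\gamma_itU_i'=0$ and $\psi'(0)=0$, the $i$-th integral equals $\frac{a_i}2U_i'(0)$. This is $(c_i-u^*)\sqrt{a_i\gamma_i/\pi}$ for $i\in J$, and zero otherwise. Thus
\[
\sum_{i\in J}(c_i-u^*)\sqrt{a_i\gamma_i}=O(\Delta),
\]
which proves the theorem.
\end{proof}

\section{Linear process on the separatrices}

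From now on $\delta$ is fixed. While the linear process is in a well, put $z=|w|/\sqrt v$ and use $\theta$ as time. By \eqref{lin} and \eqref{vtheta}, $dz=z\,d\theta+\sqrt2\,dW$. So, with another Wiener process $\widetilde W$,
\begin{equation}\label{ou}
z_\theta=e^{\theta-\theta_0}\big(z_0+\widetilde W(1-e^{-2(\theta-\theta_0)})\big).
\end{equation}
The probability of ever reaching $z=0$ is therefore $Q(z_0)$. In $G_0$, where $g=0$ on the boundary, $w$ is a time-changed Wiener process. Put $h_j^\kappa(x)=P_x\{X_{\tau_L}\in B_j\}$.

\begin{lem}\label{limit}\
\begin{enumerate}[(1)]
\item With probability one, the linear process eventually stays in one well, and $|w_s|\to\infty$. All the functions $h_j$ are positive.
\item Let $x_\kappa\to x\in\Pi$ and $H(x_\kappa)/\sqrt\kappa\to w$. If $x$ is a saddle, assume that $w\ne0$ and that all $x_\kappa$ lie in one quadrant, and start the linear process on the outgoing edge of this quadrant. Then $h_j^\kappa(x_\kappa)\to h_j(x,w)$.
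\item For $j\ne i$, as $z\to\infty$, uniformly in $\theta$,
\[
Q(z)^{-1}h_j(x_i(\theta),w)-N_{ij}(\theta+\ln z)\to0,
\]
where $w$ has the sign of $H$ in $G_i$ and $|w|=z\sqrt v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each complete edge adds a non-degenerate Gaussian variable to $w$. So from any state the process can follow a route into $G_j$, arrive with $z\ge1$, and stay there. The probability of this is positive, and it is bounded below over the states with $w=0$. By L\'evy's zero-one law, the zeros of $w_s$ form a bounded set almost surely. The last domain cannot be $G_0$, because the Wiener process is recurrent. In a well, $z\to\infty$ by \eqref{ou}.

(2) The process $w^\kappa_t=H(X_t)/\sqrt\kappa$ satisfies
\[
dw^\kappa=gw^\kappa dt+(\sigma^*\nabla H,dW)+O(\sqrt\kappa)\,dt .
\]
Along a compact part of an edge, $X_t$ converges to the deterministic motion, for which $ds=|\nabla H|\,dt/\delta$. So there $(X,w^\kappa)$ converges in law to the linear process.

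The linear process arrives at each saddle with $w\ne0$ almost surely, and it changes little in a small box. Apply Lemma \ref{saddle}, letting $d\downarrow0$ after $\kappa\downarrow0$. It shows that $w^\kappa$ also changes little, and that $X$ leaves the box along the same edge as the linear process. Hence, for each $n$, the state at the midpoint of the $n$-th edge converges in law.

Given $R$ and $\eta$, choose $n$ so that the linear process is then in $G_j$ with $z>R$ with probability at least $h_j-\eta$. By Lemma \ref{collar},
\[
\liminf h_j^\kappa(x_\kappa)\ge(h_j-\eta)\big(1-Q(R)/Q(\sqrt\delta)\big).
\]
So $\liminf h_j^\kappa(x_\kappa)\ge h_j$ for every $j$. Both sides sum to one over $j$, which gives the convergence.

(3) Let $T$ be the time when $z+\widetilde W$ hits zero, and condition on $T<1$. By \eqref{ou}, the linear process reaches $w=0$ at the point with coordinate
\[
\theta+\ln z-\tfrac12\ln(2t),\qquad t=z^2(1-T)/2 .
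\]
The density of $t$ is proportional to $T^{-3/2}e^{-t/T}$, where $T=1-2t/z^2$. By dominated convergence, it tends to $e^{-t}$ in $L^1$. If $t$ is a standard exponential variable, then $-\frac12\ln(2t)$ has the density $\exp\{-2u-\frac12e^{-2u}\}$. The strong Markov property completes the proof.
\end{proof}

\begin{proof}[Proof of parts (1) and (4) of Theorem \ref{fixed}]
The Fourier transform of the kernel in \eqref{F}, at the frequency $2\pi n/(\delta\gamma_i)$, has modulus $|\Gamma(1+\mathrm{i}t_n)|$, where $t_n=\pi n/(\delta\gamma_i)$. Recall that
\[
|\Gamma(1+\mathrm it)|^2=\pi t/\sinh(\pi t).
\]
Thus $N_{ij}$ is real-analytic, and its oscillation satisfies the bound in part (1). By Theorem \ref{joint} and Lemma \ref{limit}(2), the denominator in \eqref{F} is bounded below uniformly in small $\delta$. This gives all of part (1) except non-constancy.

Suppose that $F_{ij}\equiv c$, and put $f=h_j-c\sum_{k\ne i}h_k$. The Fourier transform of the kernel has no zeros, so $f(x_i(\theta),0)=0$ for almost all $\theta$. The point where $w$ first vanishes has a density. Hence $f=0$ at all states in $G_i$.

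On each edge, $f(x,\cdot)$ is a Gaussian average of the bounded function $\bar f$ that gives the values of $f$ at the end of the edge. So it is analytic in $w$. If it vanishes on a half-line, it vanishes identically, and then $\bar f=0$ almost everywhere. But on the two half-lines, $\bar f$ coincides with the values of $f$ at the beginning of the two outgoing edges. So the same argument applies to these edges, and by induction $f=0$ on all edges.

As $|w|\to\infty$, $f\to1-c$ in $G_j$, and $f\to-c$ in $G_k$ for $k\in L\setminus\{i,j\}$. These limits cannot both be zero, a contradiction.

For part (4), start the linear process in $G_0$ with $|w|=R$. In the time $\int\delta A\,ds/|\nabla H|$, $w$ is a Wiener process, and one revolution takes time $\delta a_0$. As $R\to\infty$, the hitting time of zero, taken modulo $\delta a_0$, becomes uniformly distributed in total variation. So $h_j\to q_j$ uniformly along $\partial G_0$. Now stop $X_t$ on $\{|H|=R\sqrt\kappa\}$, apply Lemma \ref{limit}(2), and let $R\to\infty$.
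\end{proof}

\section{Phase of the exit from a well}

Fix $i\in L$. The probabilities $p^\kappa_{ij}$ do not depend on the radius $\rho$ of $B_i$, so we may take $\rho$ as small as we wish. Let $\Gamma_\rho$ be the circle of radius $2\rho$ around $O_i$. Put $h^\kappa=\sum_{k\ne i}h_k^\kappa$, and let $\widehat P_x$ be the law of the process conditioned on $X_{\tau_L}\notin B_i$. For an event $\mathcal E$ determined at a stopping time $\tau\le\tau_L$,
\[
\widehat P_x(\mathcal E)=E_x[h^\kappa(X_\tau);\mathcal E]/h^\kappa(x).
\]
We will show that the \emph{phase}
\[
\Phi=\theta+\ln y\pmod{\delta\gamma_i}
\]
is almost conserved under $\widehat P_x$. Constants in this section do not depend on $\rho$, although the required smallness of $\kappa$ does.

We use the large deviation principle on finite time intervals and the following facts from \cite{FW}, Chapters 4 and 5. The function $V$ is locally Lipschitz. In a compact subset of $G_i\setminus\{O_i\}$, a curve of duration $T$ has action at least $c(T-T_0)$, and the process stays there longer than $T$ with probability at most $e^{-c(T-T_0)/\kappa}$.

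For a function $Z$, we have $\LL e^{-Z/\kappa}=\kappa^{-1}e^{-Z/\kappa}\HH[Z]$, where
\[
\HH[Z]=-(b,\nabla Z)+\tfrac12(a\nabla Z,\nabla Z)-\tfrac\kappa2\operatorname{tr}(a\nabla^2Z).
\]
Put $\mu(y)=y^{9/4}+\sqrt\kappa\,y$.

\begin{lem}\label{bounds}\
\begin{enumerate}[(1)]
\item For each $\eta>0$ and each compact subset of $G_i$, if $\rho$ and then $\kappa$ are small enough, then $|\kappa\ln h^\kappa(x)+V(x,\Pi)|\le\eta$ for all $x$ in this subset with $|x-O_i|\ge2\rho$.
\item There are $R_0,r_1,C$ such that, for small $\rho$ and $\kappa$,
\[
|\kappa\ln h^\kappa+y^2/2|\le C\mu(y)\qquad\text{for } R_0\sqrt\kappa\le y\le r_1 .
\]
Moreover, $|V(\cdot,\Pi)-y^2/2|\le Cy^{9/4}$ for $y\le r_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $U=\mu(y)(K-\chi)$, $Z_\pm=y^2/2\pm U$ and $b^*=b-y\,a\nabla y$. Then
\[
\HH[Z_\pm]=\HH[y^2/2]\mp(b^*,\nabla U)+O\big(\kappa|\nabla^2U|+|\nabla U|^2\big).
\]
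By \eqref{rel}, $(b^*,\nabla y)=-my+O(y^2)$ and $(b^*,\nabla\chi)\ge c\sqrt m-Cm$. For $K>\max|\chi|$ large and then $y$ small, this gives
\[
-(b^*,\nabla U)\ge\mu\big[(K-\max\chi)m-CKy+c\sqrt m-Cm\big]\ge\tfrac c2\mu\sqrt m .
\]
Also by \eqref{rel},
\[
\HH[y^2/2]=O(y^3+\kappa m),\qquad \kappa|\nabla^2U|+|\nabla U|^2\le C(\kappa+\mu)\mu m/y^2 .
\]
For $y\ge R_0\sqrt\kappa$, both are at most $C(y^{1/4}+R_0^{-1})\mu\sqrt m$ in absolute value. Take $R_0$ large and decrease $r_0$. Then $\pm\HH[Z_\pm]\ge0$ for $R_0\sqrt\kappa\le y\le r_0$.

By Lemma \ref{limit}, $h^\kappa\ge c$ on $\{y=R_0\sqrt\kappa\}$. The maximum principle gives
\[
h^\kappa\ge c\big(e^{-Z_+/\kappa}-e^{-r_0^2/2\kappa}\big).
\]
This is the lower bound for $h^\kappa$ in (2), if $r_1$ is small.

Next we prove (1). The event defining $h^\kappa$ requires reaching $\{y=r\}$ before $B_i$. The large deviation upper bound applies to this event, and $V(x,\{y=r\})\to V(x,\Pi)$ uniformly as $r\downarrow0$. This gives the upper bound in (1).

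For the lower bound, take an almost minimizing curve from $x$ to $\Pi$. Replace the part between its first and last visits to $\Gamma_\rho$, if there are any, by an arc of $\Gamma_\rho$, at a cost $O(\rho)$. Follow this curve up to $\{y=r\}$. There $h^\kappa\ge e^{-r^2/\kappa}$ by the bound already proved, and $r$ can be taken small.

By (1), $h^\kappa\le e^{-c_0/\kappa}$ on $\{y=r_0\}$, where $c_0=\frac12\min_{y=r_0}V(\cdot,\Pi)>0$. So
\[
h^\kappa\le e^{R_0^2/2}e^{-Z_-/\kappa}+e^{-c_0/\kappa}\qquad\text{for } R_0\sqrt\kappa\le y\le r_0 .
\]
This is the upper bound in (2), if $r_1^2\le c_0$. The estimate of $V$ follows from (1) and the bounds for $h^\kappa$ by letting $\kappa\downarrow0$.
\end{proof}

\begin{lem}\label{phase}
Let $r$ be small enough, $R$ large enough, and $y(x)=r>R\sqrt\kappa$.
\begin{enumerate}[(1)]
\item With $\widehat P_x$-probability at least $1-2e^{-R}$, we have $|\Phi(X_t)-\Phi(x)|\le C(r^{1/8}+R^{-1/2})$ until $X_t$ reaches $\{y=R\sqrt\kappa\}$.
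\item If an optimal path passes through $x$, then $|\Phi-\Phi(x)|\le Cr^{1/8}$ at all its later points.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $\theta$ to the covering of the collar, and shift it so that $\theta(x)=0$. Put
\[
D=y-re^{-\theta},\qquad \nu=C_1\mu(r),\qquad \eta=2\sqrt\nu/r ,
\]
where $C_1$ is a large constant chosen below. For small $r$ and large $R$, $\eta\le1/10$. A \emph{stage} lasts until the exit from the region
\[
|D|<\eta r,\qquad |\theta|<1 .
\]
In this region $r/4\le y\le3r$ and $|\Phi-\Phi(x)|\le C\eta$. Call the stage \emph{good} if it ends with $\theta=1$. In that case it ends with $y\le r/2$.

Choose a small $\lambda_0>0$ so that $\lambda_0|\chi|\le1/10$ and $\tilde\theta=\theta+\lambda_0\chi$ satisfies $(b,\nabla\tilde\theta)\ge c\sqrt m$. This is possible by \eqref{rel}. Put
\[
Z_0=\tfrac12(y^2-D^2),\qquad Z=Z_0+\nu\tilde\theta .
\]
We have $\nabla Z_0=re^{-\theta}(\nabla y-D\nabla\theta)$. By \eqref{rel}, both $(b,\nabla Z_0)$ and $\frac12(a\nabla Z_0,\nabla Z_0)$ equal $r^2e^{-2\theta}m+O(r^3)$. Also $\kappa|\nabla^2Z_0|\le C\kappa r\le Cr^3$. Since $\nu\ge r^{9/4}$,
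\[
\HH[Z]\le Cr^3+C\nu r-c\nu\sqrt r\le0 .
\]
So $e^{-Z(X_t)/\kappa}$ is a supermartingale during the stage.

At the initial point, $Z-y^2/2\ge-0.1\nu$. At the end of a bad stage, either $D^2/2=2\nu$ or $\theta=-1$, and in both cases $Z-y^2/2\le-0.9\nu$. By Lemma \ref{bounds}(2), if $C_1$ is large,
\[
\widehat P_x\{\text{the stage is bad}\}\le\exp\{(-0.8\nu+C\mu(r))/\kappa\}\le e^{-r/\sqrt\kappa}.
\]

Repeat the stages until the level $R\sqrt\kappa$ is reached. As long as they are good, their initial levels $r_n>R\sqrt\kappa$ decrease at least by half each time. Therefore
\[
\sum_ne^{-r_n/\sqrt\kappa}\le2e^{-R},\qquad
\sum_n\eta(r_n)\le C\sum_n\big(r_n^{1/8}+(\sqrt\kappa/r_n)^{1/2}\big)\le C(r^{1/8}+R^{-1/2}).
\]
This proves (1).

For (2), put $\kappa=0$ in $\mu$ and $\HH$. The inequality $\HH[Z]\le0$ implies that any curve in the region from $x$ to $x'$ has action at least $Z(x)-Z(x')$. On an optimal path this action equals $V(x,\Pi)-V(x',\Pi)$. So $Z-V(\cdot,\Pi)$ does not decrease during the stage. By the estimate of $V$ in Lemma \ref{bounds}(2), a bad stage would give $0.8\nu\le C\mu(r)$, which is false for large $C_1$. Thus all stages are good, and we sum as before.
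\end{proof}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{fixed}]
Put
\[
\Lambda=\{x\in G_i:V(O_i,x)+V(x,\Pi)=\alpha_i\}.
\]
This set is closed in $G_i$ and meets each curve $\{y=r\}$. Every $x\in\Lambda\setminus\{O_i\}$ lies on an optimal path. Indeed, almost minimizing curves from $O_i$ to $x$ stay away from $\Pi$, and those from $x$ to $\Pi$ stay away from $O_i$. They cross compact subsets of $G_i\setminus\{O_i\}$ in bounded time. So a diagonal subsequence converges, and the action is lower semicontinuous.

By Lemma \ref{phase}(2), $\Phi$ has a limit along each optimal path. Let $\Omega_i$ be the set of these limits. On $\Lambda\cap\{y=r\}$, the phase is within $Cr^{1/8}$ of $\Omega_i$.

Put $\pi^\kappa=(h_j^\kappa/h^\kappa)_{j\ne i}$ and $p^\kappa=(p_{ij}^\kappa)_{j\ne i}$. We claim that the values of $p^\kappa$ inside $\Gamma_\rho$ lie in the convex hull of $\pi^\kappa(\Gamma_\rho)$. For a linear functional $\ell$, the maximum $M$ of $\ell(p^\kappa)$ over the disc is attained at some $x\in\Gamma_\rho$. The Markov property at time $\tau_L$ gives
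\[
M\le h^\kappa(x)\,\ell(\pi^\kappa(x))+(1-h^\kappa(x))M .
\]
So $M\le\ell(\pi^\kappa(x))$, which proves the claim. From a compact subset of $G_i$, the process enters this disc before hitting $\Pi$ with probability tending to one. So it suffices to study $\pi^\kappa(x)$ for $x\in\Gamma_\rho$.

Fix a small $r$ and a large $R$. Let $x'$ and $x''$ be the points where the process first reaches $\{y=r\}$ and $\{y=R\sqrt\kappa\}$. Then $\pi^\kappa(x)=\widehat E_x\pi^\kappa(x'')$.

Let $\mathcal C$ be a closed arc of $\{y=r\}$ disjoint from $\Lambda$. By the large deviation upper bound and Lemma \ref{bounds}(1), for each $\eta>0$ and small $\rho$,
\[
\limsup_{\kappa\downarrow0}\kappa\ln\widehat P_x\{x'\in\mathcal C\}\le\alpha_i-\min_{\mathcal C}V(O_i,\cdot)-\min_{\mathcal C}V(\cdot,\Pi)+\eta ,
\]
uniformly in $x\in\Gamma_\rho$. The right side is negative if the arc is short and $\eta$ is small. Cover the part of $\{y=r\}$ outside a small neighborhood of $\Lambda$ by finitely many such arcs, and fix $\rho$ accordingly. Then $x'$ lies in this neighborhood with $\widehat P_x$-probability tending to one. By Lemma \ref{phase}(1), $\Phi(x'')$ is within $C(r^{1/8}+R^{-1/2})$ of $\Omega_i$ with probability at least $1-2e^{-R}-o(1)$.

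Finally, $\theta(x'')+\ln R=\Phi(x'')+\frac12\ln\frac1\kappa$. By parts (2) and (3) of Lemma \ref{limit},
\begin{equation}\label{match}
\lim_{R\to\infty}\limsup_{\kappa\downarrow0}\sup_{y=R\sqrt\kappa}\Big|\frac{h^\kappa_j}{h^\kappa}-F_{ij}\big(\Phi+\tfrac12\ln\tfrac1\kappa\big)\Big|=0 .
\end{equation}
The functions $F_{ij}$ are uniformly continuous, and $r$ and $R$ are arbitrary. This proves part (2).

For part (3), note that an optimal path solves Hamilton's equations for the Hamiltonian $(b,p)+\frac12(ap,p)$, with momentum $p=a^{-1}(\dot\varphi-b)$. The set $\{p=0\}$ is invariant and $\alpha_i>0$, so $p$ never vanishes on the path. Two optimal paths with a common point can be spliced into an optimal path, which must be smooth. Hence they coincide. It follows that optimal paths are in one-to-one correspondence with the points of the compact set
\[
\Lambda_*(a)=\{x\in G_i:V(O_i,x)=V(x,\Pi)=\alpha_i/2\}.
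\]
Since $V$ depends continuously on $a$, each condition $\operatorname{diam}\Lambda_*(a)<1/n$ is open. So uniqueness holds on a $G_\delta$ set.

To prove density, take an optimal path $\varphi$ for $a$. Let $\psi\ge0$ be a smooth function that vanishes exactly on the closure of $\varphi$ and outside $G_i$. Replace $a$ by $a/(1+t\psi)$, $t>0$. No action decreases, and that of $\varphi$ is unchanged. So any new optimal path is also an old one, and $\psi|p|^2=0$ along it. Since $p\ne0$, it coincides with $\varphi$. Now let $t\downarrow0$.
\end{proof}

\section{Metastable distributions}

Fix $\delta$. Let $\lambda>0$ differ from all $\alpha_i$, let $\kappa\ln T_\lambda(\kappa)\to\lambda$, and assume that $J=\{j:\alpha_j>\lambda\}$ is not empty. Then
\begin{equation}\label{time}
P_x\{X_{T_\lambda(\kappa)}\in B_j\}=P_x\{X_{\tau_J}\in B_j\}+o(1),\qquad j\in J .
\end{equation}
This follows from the usual estimates (\cite{FW}, Chapters 4 and 6). For some $\eta>0$, from every point of a large disc there is a curve of bounded duration and of action less than $\lambda-2\eta$ that enters $\bigcup_{j\in J}B_j$. Returns to this disc take bounded mean time. So $\tau_J<e^{(\lambda-\eta)/\kappa}$ with probability tending to one. After hitting $B_j$, $j\in J$, the process stays in a compact subset of $G_j$ up to time $T_\lambda(\kappa)$ with probability tending to one, since $\alpha_j>\lambda$. During a last time interval of large fixed length, it follows the flow into $B_j$.

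By Theorem \ref{fixed}, for generic $a$ the right side of \eqref{time} is, up to $o(1)$, a hitting probability for the Markov chain on $L$ with transition probabilities $F_{ij}(\omega_i+\frac12\ln\frac1\kappa)$. Its initial distribution is $(q_j)$ if $x\in G_0$. So the law at time $T_\lambda(\kappa)$ is asymptotically quasi-periodic in $\ln\kappa$.

Consider, for example, the three-well system of \cite{F}, with $\alpha_1<\alpha_2<\alpha_3$ and generic $a$. If $\lambda<\alpha_1$ and $x\in G_0$, the metastable distribution exists and equals $(q_1,q_2,q_3)$. If $\alpha_1<\lambda<\alpha_2$, then
\[
P_x\{X_{T_\lambda(\kappa)}\in B_2\}=o(1)+
\begin{cases}
F_{12}(\omega_1+\frac12\ln\frac1\kappa),&x\in G_1,\\[2pt]
q_2+q_1F_{12}(\omega_1+\frac12\ln\frac1\kappa),&x\in G_0 .
\end{cases}
\]
The metastable set is $\{O_2,O_3\}$, but there is no metastable distribution on it. The limit points fill a non-degenerate interval. By Theorem \ref{joint}, this interval lies within $O(\sqrt\delta)$ of the value found in \cite{F}.

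The saddle connections in this example are not structurally stable, but the conclusion does not depend on them. Consider the field given in polar coordinates $(\varrho,\vartheta)$ by
\[
\dot\varrho=-\varrho(\varrho^2-1)(\varrho^2-4)\quad(\varrho\le3),\qquad
\dot\vartheta=1\quad(\varrho\le4/3),\qquad \dot\vartheta=\sin2\vartheta\quad(\varrho\ge5/3).
\]
Complete it to a smooth bounded field with bounded derivatives and with $\dot\varrho\le-1$ for $\varrho\ge3$. It has a hyperbolic repelling cycle $\Pi$ that bounds the basin $G_1$ of a sink $O_1$. The orbits leaving $\Pi$ outwards go to the sinks $O_2$ and $O_3$, except for two separatrices of saddles. This picture persists under $C^1$-small perturbations, and so does the equality $V_{12}=V_{13}$.

\begin{thm}\label{robust}
Let $b$ be a smooth $C^1$-small perturbation of this field, and let $e^\Theta$ be the multiplier of $\Pi$. For generic $a$, there are a point $\omega$ and a proper arc $I$ of $\RR/\Theta\ZZ$ such that, for $x\in G_1$,
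\[
p_{12}^\kappa(x)=F(\omega+\ln\tfrac1\kappa)+o(1),\qquad F(t)=P\{\ln\mathbf e-t\in I\ (\mathrm{mod}\ \Theta)\},
\]
where $\mathbf e$ is a standard exponential variable. The function $F$ is not constant.
\end{thm}

The Gumbel law for passage through a smooth cycle is due to \cite{BG,B}. We include a proof because Section 6 gives it without a transversality assumption.

\begin{proof}
Let $H$ now be the signed distance to $\Pi$, positive inside, and write $(b,\nabla H)=gH$. Solve $\dot v=2gv-A$ and $\dot\theta=A/(2v)$ along the cycle, with $v$ periodic, and put $y=H/\sqrt v$. Then \eqref{rel} holds on both sides of $\Pi$, with $m\ge c$ and $\chi=0$. Section 6 used only these relations, the fact that $G_1$ is the basin of $O_1$, the bound $h^\kappa\ge c$ on $\{y=R_0\sqrt\kappa\}$, and \eqref{match}. So we only need to check the bound and to find the analogue of \eqref{match}.

Outside $\Pi$, put $\Psi=\ln|y|-\theta$. Along the flow, $d\Psi/d\theta$ and its derivative in $\Psi$ are $O(|y|)$, which is integrable as $\theta\to-\infty$. So the limit of $\Psi$ as $\theta\to-\infty$ identifies the circle of outgoing orbits homeomorphically with $\RR/\Theta\ZZ$. Let $I$ be the arc of the orbits that go to $O_2$.

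For large $R'$ and small $r$, in the region $\sqrt{R'\kappa}\le|y|\le r$ we have $\LL|y|\ge c|y|$ and $\LL y^{-2}\le-cy^{-2}$. Start the process at $|y|=R'\sqrt\kappa$. It leaves this region through $|y|=r$ with probability at least $1-1/R'$, and up to the exit time
\[
E\int(|y|+\kappa y^{-2})\,dt\le C(r+R'^{-2}).
\]
The integrand bounds, up to a constant, both $|\LL\Psi|$ and $\kappa|\nabla\Psi|^2$. So, with probability close to one, the process goes from the inner side to $B_1$. From the outer side it goes to $B_2$ or $B_3$ according as $\Psi\in I$ or not, provided that $\Psi$ is not close to an endpoint of $I$.

Now start at $y=R\sqrt\kappa$, $\theta=\theta_0$. Until $|y|=R'\sqrt\kappa$, the process $z=y/\sqrt\kappa$ converges in law to \eqref{ou}, now without stopping at zero. For this limit, $ze^{\theta_0-\theta}\to R+\mathbf n$ as $\theta\to\infty$, where $\mathbf n$ is standard normal. Letting $R'\to\infty$, we get $h^\kappa\to P\{\mathbf n<-R\}>0$. On this event, $\Psi$ is close to
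\[
\ln|R+\mathbf n|-\theta_0-\tfrac12\ln\tfrac1\kappa=\ln\big(R\,|R+\mathbf n|\big)-\Phi-\ln\tfrac1\kappa .
\]
Given $\mathbf n<-R$, the law of $R\,|R+\mathbf n|$ tends in total variation to that of $\mathbf e$ as $R\to\infty$. So \eqref{match} holds with $F(\Phi+\ln\frac1\kappa)$, and Section 6 gives the formula.

The first Fourier coefficient of $F$ has the modulus of that of the indicator of $I$, multiplied by $|\Gamma(1+2\pi\mathrm i/\Theta)|$. It is therefore not zero.
\end{proof}

If $a$ is small enough near $O_2$ and $O_3$, the barriers around these points exceed $\alpha_1$. For $\lambda$ between $\alpha_1$ and these barriers, \eqref{time} holds with $J=\{2,3\}$ by the same argument. Thus the metastable distribution fails to exist for an open set of fields and for generic $a$ in an open set. For the corresponding chains of transitions, the regularity assumption of \cite{FK,KM} fails as well.

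Finally, we note what is not proved here. Relation \eqref{time} is established for fixed $\delta$ only, so in the joint limit our result concerns the transition probabilities. We do not claim that the error in Theorem \ref{joint} is optimal. For the exceptional matrices $a$ with several optimal paths, Theorem \ref{fixed} locates the limit points but does not decide whether the limit exists.

\end{document}
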